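# Finite generation over the Steenrod algebra for Postnikov pieces and connected covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mod $p$ cohomology of every finite Postnikov piece with finite fundamental group is finitely generated as an algebra over the Steenrod algebra up to nilpotents, and even modulo any given stage of the nilpotent filtration. This answers a question of Powell that was open for two-stage systems. At every prime we give a simply connected two-stage system for which "up to nilpotents" cannot be removed. In contrast, every connected cover of a simply connected finite complex has cohomology that is finitely generated over the Steenrod algebra. The last two results answer two questions of Castellana, Crespo and Scherer.

## 1. Introduction

Fix a prime $p$. Write $\mathbb F=\mathbb F_p$ and $H^*=H^*(-;\mathbb F)$, and let $\mathcal A$ be the Steenrod algebra. Throughout, $V$ and $W$ are finite-dimensional $\mathbb F$-vector spaces, and $H^*V=H^*BV$.

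An unstable algebra $K$ is *$\mathcal A$-finitely generated* ($\mathcal A$-f.g.) if finitely many elements generate it under the algebra operations and the Steenrod operations. It is *$\mathcal A$-f.g. up to nilpotents* if it has an $\mathcal A$-f.g. unstable subalgebra $L$ such that each $x\in K$ has some power $x^{p^n}$ in $L$. A *Postnikov piece* is a connected space whose groups $\pi_i$ are finitely generated for $i\ge2$ and zero for large $i$.

### Previous results

The cohomology of a finite group is a finitely generated algebra (Evens, Venkov). The cohomology of $K(A,n)$ is $\mathcal A$-f.g. for every finitely generated abelian group $A$ (Serre, Cartan). Prompted by these theorems and by McGibbon–Møller [McM], Castellana, Crespo and Scherer [CCS1] asked:

1. Is the cohomology of a Postnikov piece $\mathcal A$-f.g.?
2. Is the cohomology of the $n$-connected cover $X\langle n\rangle$ of a finite complex $X$ $\mathcal A$-f.g.?

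Both questions need a restriction on $\pi_1$, as $S^1\vee S^2$ shows for the second. They answered both positively for $H$-spaces [CCS1], and the second for $(n-1)$-connected $X$ [CCS2].

Modulo nilpotents, an unstable algebra $K$ is described by the presheaf $\mathfrak gK(V)=\operatorname{Hom}_{\mathcal K}(K,H^*V)$ of unstable algebra maps [HLS]. Powell calls a presheaf of sets *finite* if it embeds in a vector-space-valued functor of finite length. He proved [Po, Theorem 1]:

> **(P)** $K$ is $\mathcal A$-f.g. up to nilpotents if and only if $\mathfrak gK$ is finite.

He also gave finiteness criteria for Hopf algebras and for algebras of finite transcendence degree. For nilpotent Postnikov pieces $Y$ with finite $\pi_1$, the function $\log|\mathfrak gH^*Y(\mathbb F^n)|$ has polynomial growth [LS, Gr], but Powell showed that polynomial growth does not imply finiteness. He asked:

3. For which two-stage Postnikov systems $Y$ is $\mathfrak gH^*Y$ finite?

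Some particular two-stage systems were later studied modulo nilpotents by Cuong and Schwartz [CS].

### New results

We answer all three questions. Let $\mathcal Nil_s$ be the localizing subcategory of unstable modules generated by the $s$-fold suspensions.

**Theorem A.** *Let $Y$ be a Postnikov piece with finite fundamental group. Then $H^*Y$ is $\mathcal A$-f.g. up to nilpotents; equivalently, $\mathfrak gH^*Y$ is finite. Moreover, for every $s\geq1$ there is an $\mathcal A$-f.g. subalgebra $L\subset H^*Y$ with $H^*Y/L\in\mathcal Nil_s$.*

There is no hypothesis on the number of stages, the $k$-invariants or the action of $\pi_1$. The next result shows that one cannot in general take $L=H^*Y$, so Question 1 has a negative answer.

**Theorem B.** *Let $Y$ be the homotopy fibre of*
$$x^2\colon K(\mathbb F_p,2)\to K(\mathbb F_p,4)\quad(p\text{ odd}),\qquad xy\colon K(\mathbb F_2,2)^2\to K(\mathbb F_2,4)\quad(p=2),$$
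*where $x,y$ are the fundamental classes. Then $H^*Y$ is not $\mathcal A$-f.g.*

Question 2 has a positive answer.

**Theorem C.** *Let $X$ be simply connected, with homotopy groups finitely generated over $\mathbb Z$ or over $\mathbb Z_p$. If $H^*X$ is a finitely generated algebra, then $H^*(X\langle n\rangle)$ is $\mathcal A$-f.g. for every $n$. In particular, all connected covers of a finite complex with finite fundamental group have $\mathcal A$-f.g. cohomology.*

We also prove that every unstable subalgebra of an $\mathcal A$-f.g. algebra is $\mathcal A$-f.g. up to nilpotents (Corollary 3.3). For $Y$ as in Theorem A, we show that $H^*Y$ has finitely many minimal primes, and that maps $BV\to Y$ are determined on subgroups of bounded rank (Corollary 4.5).

The main outside input for Theorem A is the tensor restriction theorem of Blatter, Draisma and Rupniewski [BDR]. We apply it to the stabilizers that arise in obstruction theory. Theorems B and C do not use it.

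## 2. Results that we quote

### Lannes' functor

Let $T_V$ be the left adjoint of $H^*V\otimes-$ on unstable modules, and let $T_V^i$ be its degree $i$ part. It is covariant in $V$, and $T_0$ is the identity. The following facts are in [La] and [Sc, Chapters 1, 3, 6].

**(T1)** $T_V$ is exact, commutes with colimits and tensor products, and preserves unstable algebras. The algebra $T^0_VK$ consists of the continuous $\mathbb F$-valued functions on the profinite set $\mathfrak gK(V)$. On free unstable modules, $T_V\mathsf F(n)=\bigoplus_{i\le n}H_iV\otimes\mathsf F(n-i)$.

**(T2)** $N\in\mathcal Nil_s$ if and only if $T^i_VN=0$ for all $V$ and all $i<s$. An $\mathcal A$-stable ideal lies in $\mathcal Nil_1$ if and only if its elements are nilpotent. For an unstable subalgebra $L\subset K$, we have $K/L\in\mathcal Nil_1$ if and only if each $x\in K$ has some $x^{p^n}\in L$.

**(T3)** Submodules of finitely generated unstable modules are finitely generated. The map $N=T_0N\to T_{\mathbb F}N$ is an isomorphism if and only if $N$ is *locally finite*, meaning that each $\mathcal Ax$ is finite-dimensional.

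For a connected unstable algebra $K$, let $\bar K$ be the augmentation ideal and $QK=\bar K/\bar K^2$. Then $K$ is $\mathcal A$-f.g. if and only if the module $QK$ is finitely generated. Let $(T_VK)_0=T_VK\otimes_{T_V^0K}\mathbb F$ be the component of the trivial map. As in [DW],
$$Q\big((T_VK)_0\big)\cong T_VQK.\tag{2.1}$$
Indeed, put $J=T_V\bar K$. Then $T_VQK=J/J^2$ by (T1). Also $J^2$ contains the ideal generated by the degree zero part of $J$, since $x=x^p$ in degree zero.

### Mapping spaces

We work with simplicial sets, taken to be Kan complexes where necessary. Write $\operatorname{Map}(BV,Z)_f$ for the component of $f$, with subscript $0$ for the constant map. Put $\mathfrak h_Z(V)=[BV,Z]$.

Call a connected space *$p$-adic* if $\pi_1$ is a finite $p$-group and the higher homotopy groups are finitely generated $\mathbb Z_p$-modules. Such spaces are $p$-complete and have cohomology of finite type. Suppose that $\pi_1Z$ is a finite $p$-group and the $\pi_iZ$ are finitely generated. Then $Z^\wedge_p$ is $p$-adic, with the same $\pi_1$ and the same cohomology as $Z$, and with higher homotopy groups $\pi_iZ\otimes\mathbb Z_p$ [BK, II.5, VI.5].

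**(L1)** If $Z$ is $p$-adic, then $\mathfrak h_Z\cong\mathfrak gH^*Z$ [La, Théorème 3.1.1].

**(L2)** If $Z$ is $p$-adic with finitely many nonzero homotopy groups, then $T_VH^*Z\cong H^*\operatorname{Map}(BV,Z)$ [La, Proposition 3.4.4]; see also [DS].

Lannes' finiteness and completeness hypotheses hold in (L2) because, by obstruction theory, the mapping space has finitely many components and each is $p$-adic.

### Finite functors

A *presheaf* is a contravariant functor from finite-dimensional $\mathbb F$-vector spaces to sets. A *finite functor* is a contravariant functor to vector spaces that has finite length.

For a functor $F$ with finite-dimensional values, the following are equivalent ([Ku]; see also [BDR, §§1–2]):

- $F$ is finite;
- $\dim F(\mathbb F^n)$ is bounded by a polynomial in $n$;
- the maps $\phi\mapsto F(\phi)$ are polynomial maps of uniformly bounded degree.

For example, $V\mapsto H^nV$ is finite. Subpresheaves and finite products of finite presheaves are finite.

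An element $x\in\mathcal X(W)$ of a presheaf is a *restriction* of $y\in\mathcal X(V)$ if $x=\phi^*y$ for some linear map $\phi\colon W\to V$. We state the following theorem in contravariant form.

**Restriction theorem** [BDR]. *Let $F$ be a finite functor and let $x_i\in F(V_i)$ for $i=1,2,\dots$. Then there are $i<j$ such that $x_i$ is a restriction of $x_j$.*

## 3. Quotients and extensions of finite presheaves

The first lemma consists of formal consequences of the restriction theorem, noted in [BDR].

**Lemma 3.1.** *Let $\mathcal X$ be a finite presheaf.*

*(a) Every descending chain of subpresheaves of $\mathcal X$ stabilizes.*

*(b) For each subpresheaf $\mathcal Z\subset\mathcal X$ there is an $r$ with the following property. If $x\in\mathcal X(V)$ and $\phi^*x\in\mathcal Z(\mathbb F^r)$ for all $\phi\colon\mathbb F^r\to V$, then $x\in\mathcal Z(V)$.*

*Proof.* (a) Given a strictly descending chain, choose $x_i$ in its $i$-th term but not in the next. This sequence contradicts the restriction theorem.

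(b) The elements that satisfy the stated condition form a subpresheaf $\mathcal Z_r$. We have $\mathcal Z_r\supset\mathcal Z_{r+1}$, and $\mathcal Z_r(V)=\mathcal Z(V)$ for $r\ge\dim V$. Apply (a). ∎

**Proposition 3.2.** *Let $q\colon\mathcal X\to\mathcal Z$ be a surjection of presheaves with $\mathcal X$ finite. Then $\mathcal Z$ is finite. Moreover, there is an $r$ such that, for all $V$, elements of $\mathcal Z(V)$ are determined by their restrictions along the maps $\mathbb F^r\to V$.*

*Proof.* Lemma 3.1(b), applied to $\mathcal X\times_{\mathcal Z}\mathcal X\subset\mathcal X\times\mathcal X$, gives the second assertion.

Put $W=\mathbb F^r$, and embed $\mathcal X$ in a finite functor $F$. For a function $\theta\colon\mathcal Z(W)\to\mathbb F$ and an element $z\in\mathcal Z(V)$, define
$$\iota_\theta(z)\colon\operatorname{Hom}(W,V)\to\mathbb F,\qquad\phi\mapsto\theta(\phi^*z).$$
The function $\theta q$ on $\mathcal X(W)$ extends to a polynomial function on the finite vector space $F(W)$. If $z=qx$, then $\iota_\theta(z)(\phi)=\theta q(F(\phi)x)$. Hence $\iota_\theta(z)$ is a polynomial function of degree at most some $d$ that is independent of $V$ and $z$.

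Polynomial functions of degree at most $d$ on $\operatorname{Hom}(W,V)$ form a finite functor of $V$. So each $\iota_\theta$ is a morphism from $\mathcal Z$ to a finite functor. There are finitely many $\theta$, and the $\iota_\theta$ are jointly injective by the choice of $r$. ∎

**Corollary 3.3.** *Let $L\to K$ be a map of unstable algebras whose kernel consists of nilpotent elements. If $K$ is $\mathcal A$-f.g. up to nilpotents, then so is $L$.*

*Proof.* By (T1) and (T2), $T^0_VL\to T^0_VK$ is injective. Hence $\mathfrak gK\to\mathfrak gL$ is surjective. Apply Proposition 3.2 and (P). ∎

Call a presheaf $\mathcal X$ *residually finite* if any two distinct elements of any $\mathcal X(V)$ are separated by a morphism from $\mathcal X$ to a finite functor. Every $\mathfrak gK$ is residually finite, since each element of $K^n$ defines a morphism $\mathfrak gK\to H^n(-)$.

**Proposition 3.4.** *Let a finite functor $F$, viewed as a presheaf of abelian groups, act on a residually finite presheaf $\mathcal X$. If $\mathcal X/F$ is finite, then $\mathcal X$ is finite.*

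*Proof.* Let $q\colon\mathcal X\to\mathcal X/F$ be the projection. Since $F(V)$ is abelian, the stabilizer of $x\in\mathcal X(V)$ depends only on $qx$. So
$$\mathcal S(V)=\{(qx,u): ux=x\}$$
defines a subpresheaf of the finite presheaf $(\mathcal X/F)\times F$, and $(qx,u)\in\mathcal S(V)$ if and only if $ux=x$. Choose $r$ for $\mathcal S$ as in Lemma 3.1(b).

The set $\mathcal X(\mathbb F^r)$ is finite. Hence some morphism $g\colon\mathcal X\to F'$ to a finite functor is injective on it. We claim that $(q,g)\colon\mathcal X\to(\mathcal X/F)\times F'$ is injective.

Suppose that $qx=qy$ and $gx=gy$, and write $y=ux$. For each $\phi\colon\mathbb F^r\to V$ we have $g\phi^*x=g\phi^*y$, and therefore $\phi^*x=\phi^*y$. Thus $\phi^*(qx,u)\in\mathcal S(\mathbb F^r)$ for all $\phi$. It follows that $(qx,u)\in\mathcal S(V)$, so $y=x$. ∎

## 4. Finite generation up to nilpotents

**Lemma 4.1.** *Let $S$ be a finite $p$-group and $A$ a finitely generated $\mathbb Z_p[S]$-module. There is a $k$ such that*
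$$H^j(V;\rho^*A)\to H^j(V;\rho^*(A/p^kA))$$
*is injective for all $V$, all homomorphisms $\rho\colon V\to S$ and all $j>0$.*

*Proof.* The positive-degree cohomology of $\ker\rho$ with any trivial coefficients is killed by $p$. By transfer, $p^e=p|S|$ kills $H^j(V;\rho^*A')$ for every $S$-module $A'$ and every $j>0$.

Choose $l$ such that $A'=p^lA$ is torsion-free, and put $k=l+e$. The inclusion $p^kA\subset A'$ is isomorphic to multiplication by $p^e$ on $A'$. So $p^kA\to A$ induces zero on $H^j$, and the long exact sequence gives the result. ∎

**Proposition 4.2.** *Let $E\to Z$ be a fibration of $p$-adic spaces with fibre $K(A,n)$, where $n\ge1$ and $A$ is a finitely generated $\mathbb Z_p$-module. If $\mathfrak h_Z$ is finite, then $\mathfrak h_E$ is finite.*

*Proof.* First let $A=\mathbb F$. The $p$-group $S=\pi_1Z$ acts trivially on $A$, so the fibration is principal. The finite functor $H^n(-)$ acts on $\mathfrak h_E$, and the quotient is a subpresheaf of $\mathfrak h_Z$. By (L1), $\mathfrak h_E$ is residually finite. Proposition 3.4 applies.

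If $A$ is finite, a composition series of the $S$-module $A$ factors the fibration into finitely many fibrations of the previous kind.

In general, choose $k$ as in Lemma 4.1. Reducing the twisted $k$-invariant modulo $p^k$ gives a map $E\to E'$ over $Z$, where $E'\to Z$ has fibre $K(A/p^kA,n)$. We know that $\mathfrak h_{E'}$ is finite, so it suffices to show that $\mathfrak h_E\to\mathfrak h_{E'}$ is injective.

Fix $f\colon BV\to Z$, inducing $\rho\colon V\to S$. The set of vertical homotopy classes of lifts of $f$ to $E$ is empty or a torsor under $H^n(V;\rho^*A)$. By Lemma 4.1 it injects into the corresponding set for $E'$. This injection is equivariant for $\pi_1(\operatorname{Map}(BV,Z),f)$, so it induces an injection on orbit sets. These orbit sets are the fibres of $\mathfrak h_E(V)$ and $\mathfrak h_{E'}(V)$ over $[f]$. ∎

**Theorem 4.3.** *(a) If $Y$ is a Postnikov piece with finite fundamental group, then $H^*Y$ is $\mathcal A$-f.g. up to nilpotents.*

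*(b) Let $E\to X$ be a map of simply connected spaces with finitely generated homotopy groups that is an isomorphism on $\pi_i$ for all large $i$. If $H^*X$ is $\mathcal A$-f.g. up to nilpotents, then so is $H^*E$.*

*Proof.* (a) Let $Y'\to Y$ be the covering that corresponds to a Sylow $p$-subgroup $S\subset\pi_1Y$. A central series of $S$, followed by the Postnikov tower, builds $(Y')^\wedge_p$ from a point by finitely many fibrations as in Proposition 4.2. By (L1) and (P), $H^*Y'$ is $\mathcal A$-f.g. up to nilpotents. By transfer, $H^*Y\to H^*Y'$ is injective. Apply Corollary 3.3.

(b) Apply Proposition 4.2 to the finite Moore–Postnikov tower of $E^\wedge_p\to X^\wedge_p$, and use (L1) and (P). ∎

Quillen's argument for discrete groups [Qu] extends (a) to many infinite fundamental groups.

**Corollary 4.4.** *Let $Y$ be a Postnikov piece and $\pi=\pi_1Y$. Suppose that there is a finite-dimensional contractible $\pi$-CW complex $Z$ whose stabilizers are finite and fall into finitely many conjugacy classes. Then $H^*Y$ is $\mathcal A$-f.g. up to nilpotents.*

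This applies, for example, if $\pi$ is virtually polycyclic or arithmetic.

*Proof.* Let $S_1,\dots,S_m$ represent the stabilizers, and let $\tilde Y$ be the universal cover. The skeleta of $Z$ give a finite multiplicative filtration on the cohomology of $\tilde Y\times_\pi Z\simeq Y$. A class in the kernel of $H^*Y\to\prod_jH^*(\tilde Y/S_j)$ has positive filtration, so it is nilpotent. Apply Theorem 4.3(a) and Corollary 3.3. ∎

**Corollary 4.5.** *Let $Y$ be a Postnikov piece with finite fundamental group.*

*(a) There is an $r$ such that, for all $V$, two maps $BV\to Y$ are homotopic whenever their restrictions to each subgroup of rank at most $r$ are homotopic.*

*(b) The ring $H^*Y$ has finitely many minimal prime ideals.*

*Proof.* (a) With $Y'$ as above, $\mathfrak h_{Y'}\to\mathfrak h_Y$ is surjective by Sylow's theorem. The fibre of $Y'\to(Y')^\wedge_p$ is connected and has uniquely $p$-divisible abelian homotopy groups. By obstruction theory, $\mathfrak h_{Y'}\cong\mathfrak h_{(Y')^\wedge_p}$, which is finite. Apply Proposition 3.2.

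(b) For $x\in\mathfrak gH^*Y(V)$, let $\mathfrak p_x$ be the prime ideal $\ker(H^*Y\to H^*V/\sqrt0)$. The ideal $\bigcap_x\ker x$ is killed by every $T^0_V$, so its elements are nilpotent. Nilpotent homogeneous elements of $H^*V$ have zero $p$-th power. Hence $\bigcap_x\mathfrak p_x$ is the nilradical.

By Lemma 3.1(a), $\mathfrak gH^*Y$ is a finite union of nonempty subpresheaves $\mathcal Z$, none of which is a union of two proper subpresheaves. The elements of $\mathcal Z$ that do not restrict to a given element of $\mathcal Z$ form a proper subpresheaf. So any two elements of $\mathcal Z$ are restrictions of a third. The primes $\mathfrak p_x$ with $x$ in $\mathcal Z$ therefore form a downward directed family, and their intersection is prime. Thus the nilradical is a finite intersection of primes. ∎

## 5. The nilpotent filtration: proof of Theorem A

Theorem 4.3(a) is the case $s=1$ of Theorem A. For larger $s$ we must control the homology of all components of $\operatorname{Map}(BV,Y)$ at once.

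Let $\mathcal X$ be a presheaf. An *$\mathcal X$-module* $A$ assigns a vector space $A(V,x)$ to each $x\in\mathcal X(V)$, together with functorial maps $A(V,x)\to A(W,\phi^*x)$ for $\phi\colon W\to V$. A finite functor $F$ gives the $\mathcal X$-module $(V,x)\mapsto F(V)$.

Call a subquotient of such a module *basic*. Call a module *bounded* if it has a finite filtration with basic layers. Bounded modules are closed under subquotients, extensions and tensor products. Consequently, if every term $E^2_{r,t}$ of a first-quadrant spectral sequence of $\mathcal X$-modules is bounded, then the abutment is bounded in each degree.

**Lemma 5.1.** *Suppose that a finite group $S$ acts on $\mathcal X$ and that $\mathcal X/S$ is finite. Then bounded $\mathcal X$-modules satisfy the descending chain condition on submodules.*

*Proof.* It suffices to treat a finite functor $F$. Its submodules are subpresheaves of $\mathcal X\times F$. As in Lemma 3.1(a), it is enough to show that in any sequence $z_1,z_2,\dots$ of elements of $\mathcal X\times F$, some term is a restriction of a later one.

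Apply the restriction theorem and Ramsey's theorem to the images in $(\mathcal X/S)\times F$. After passing to a subsequence, $z_i=g_i\phi_i^*z_{i+1}$ for all $i$, with $g_i\in S$. Since $S$ is finite, $g_i\cdots g_{j-1}=1$ for some $i<j$. Then $z_i$ is a restriction of $z_j$. ∎

**Proposition 5.2.** *Let $Y$ be $p$-adic with finitely many nonzero homotopy groups. For every $s$, the $\mathfrak h_Y$-module*
$$(V,f)\mapsto H_s\big(\operatorname{Map}(BV,Y)_f\big)$$
*satisfies the descending chain condition.*

*Proof.* Write $S=\pi_1Y$ and $\pi_n=\pi_nY$. We may assume that the universal cover is the top of a tower of free $S$-spaces
$$\tilde Y=\tilde Y_N\to\dots\to\tilde Y_1=ES,$$
in which $\tilde Y_n\to\tilde Y_{n-1}$ is an equivariant principal bundle under the simplicial $S$-module $K(\pi_n,n)$. Put
$$\Gamma_n(V)=\coprod_{\rho\colon V\to S}\operatorname{Map}_V(EV,\rho^*\tilde Y_n),\qquad\mathcal X(V)=\pi_0\Gamma_N(V).$$
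The group $S$ acts freely on $\Gamma_N(V)$ with quotient $\operatorname{Map}(BV,Y)$. So $\mathcal X/S=\mathfrak h_Y$, which is finite by Proposition 4.2.

For $x\in\mathcal X(V)$, let $\Gamma_x$ be the corresponding component and $S_x$ its stabilizer. By Lemma 5.1 it suffices to show that $H_s(\Gamma_x/S_x)$ is a bounded $\mathcal X$-module. The bar complex exhibits $H_r(S_x;H_t\Gamma_x)$ as a subquotient of $\mathbb F[S^r]\otimes H_t\Gamma_x$. By the Cartan–Leray spectral sequence, it therefore suffices to show that each $H_t\Gamma_x$ is bounded.

*Step 1: a tower with connected fibres.* Let $\rho$ be the homomorphism underlying $x$. On the summand indexed by $\rho$, the map $\Gamma_n\to\Gamma_{n-1}$ is a principal bundle over its image. Its group is the simplicial abelian group
$$G_n=\operatorname{Map}_V(EV,\rho^*K(\pi_n,n)),\qquad\pi_iG_n=H^{n-i}(V;\rho^*\pi_n).$$

Factor $\Gamma_x\to\Gamma_n$ as $\Gamma_x\to Z_n\to\Gamma_n$, where $Z_n$ is a connected covering of a component and $\pi_1\Gamma_x\to\pi_1Z_n$ is surjective. This factorization is functorial in $(V,x)$. We have $Z_N=\Gamma_x$ and $Z_1\simeq *$.

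The homomorphism $\pi_1G_n\to\pi_1\Gamma_n$ has central image, so the preimage of $\pi_1Z_n$ does not depend on base points. Let $G'_n$ be the corresponding connected covering group of the identity component $G_n^0$. The action lifts to an action of $G'_n$ on $Z_n$ over $Z_{n-1}$.

The fibration $Z_n\to Z_{n-1}$ is surjective on $\pi_1$, so its fibres are connected. Each fibre is a covering of a $G_n^0$-orbit, with fundamental group $\pi_1G'_n$. Thus $Z_n\to Z_{n-1}$ is a principal $G'_n$-bundle.

We obtain spectral sequences of $\mathcal X$-modules
$$H_*Z_{n-1}\otimes H_*G'_n\Longrightarrow H_*Z_n.$$
These, together with the Serre spectral sequences of the Postnikov tower of $G'_n$, reduce us to showing that $H_tK(\pi_iG'_n,i)$ is bounded for $n\geq 2$ and $1\le i\le n$.

*Step 2: the case $i<n$.* By Lemma 4.1, $\pi_iG'_n$ embeds naturally in $H^{n-i}(V;\rho^*(\pi_n/p^k))$ for a fixed $k$. All composition factors of the $S$-module $\pi_n/p^k$ are trivial. A composition series therefore gives $\pi_iG'_n$ a natural finite filtration whose layers are subquotients of $H^{n-i}V$.

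By the Serre spectral sequence again, it suffices to treat $H_tK(A,i)$ when $A$ is a subquotient of a finite functor $F$. Injections and surjections of vector spaces split, so $H_tK(-,i)$ preserves them. Hence $H_tK(A,i)$ is a subquotient of $V\mapsto H_tK(F(V),i)$. This functor has polynomial growth by the Künneth theorem, so it is finite.

*Step 3: the case $i=n$.* Here $\pi_nG'_n$ is the group of invariants $\pi_n^{\rho(V)}$. So $H_tK(\pi_nG'_n,n)$ is pulled back from a functor with finite-dimensional values on the finite poset of subgroups of $S$. Such a functor has a finite filtration whose layers have value $\mathbb F$ at one subgroup and $0$ elsewhere. Each layer is a subquotient of the constant functor $\mathbb F$. The pullback is therefore bounded. ∎

**Proof of Theorem A.** Consider the following property of an unstable algebra $K$.

> $(*)$ For each $i$, the subfunctors $N(V)\subset T^i_VK$ that are stable under multiplication by $T^0_VK$ satisfy the ascending chain condition.

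Let $Y'\to Y$ be the Sylow covering, and put $K=H^*Y$ and $K'=H^*Y'$. By (L2),
$$T^i_VK'=\bigoplus_fH^i\big(\operatorname{Map}(BV,(Y')^\wedge_p)_f\big),$$
and $T^0_VK'$ is spanned by the idempotents of this finite decomposition. Taking annihilators and applying Proposition 5.2 shows that $K'$ satisfies $(*)$.

The transfer, divided by the degree of the covering, is a retraction $\tau\colon K'\to K$ that is both $K$-linear and $\mathcal A$-linear. By (T1), $T_V\tau$ is $T_VK$-linear. Every $N\subset T^iK$ as in $(*)$ therefore satisfies
$$N(V)=(T_V\tau)\big(T^0_VK'\cdot N(V)\big).$$
So $K$ inherits $(*)$ from $K'$.

Let $K_d\subset K$ be the unstable subalgebra generated by the classes of degree at most $d$. It is $\mathcal A$-f.g., because $K$ is of finite type. By Theorem 4.3(a) and (T2), for large $d$ we have $T^0_VK_d=T^0_VK$ for all $V$. From then on, the functors $T^iK_d$ form an ascending chain as in $(*)$, with union $T^iK$.

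Hence there is a single $d$ such that $T^i_VK_d=T^i_VK$ for all $V$ and all $i<s$. By (T2), $K/K_d\in\mathcal Nil_s$. ∎

## 6. The counterexample: proof of Theorem B

### Polynomial degree

Let $\Phi$ be a covariant functor from finite-dimensional vector spaces to vector spaces. For a finite set $I$ and $i\in I$, let $\epsilon_i$ be the endomorphism of $\mathbb F^I$ that sets the $i$-th coordinate to zero. The *cross-effect* $\operatorname{cr}_I\Phi$ is the image of the idempotent $\prod_{i\in I}(1-\Phi(\epsilon_i))$ on $\Phi(\mathbb F^I)$. It is exact in $\Phi$, and
$$\Phi(\mathbb F^I)=\bigoplus_{J\subset I}\operatorname{cr}_J\Phi,\qquad\operatorname{cr}_I(\Phi\otimes\Psi)=\bigoplus_{J\cup J'=I}\operatorname{cr}_J\Phi\otimes\operatorname{cr}_{J'}\Psi.$$

Put $\deg\Phi=\sup\{|I|:\operatorname{cr}_I\Phi\ne0\}$. Then $\deg(\Phi\otimes\Psi)\le\deg\Phi+\deg\Psi$.

By the Künneth theorem, $V\mapsto H_jV$ has degree $j$. Moreover $\operatorname{cr}_{\{i,j\}}H_2$ is spanned by the class $c_{ij}$ of the torus $S^1\times S^1\to BV$ defined by the basis vectors $e_i,e_j$.

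Let $Y$ be as in Theorem B, and put $M(V)=\operatorname{Map}(BV,Y)_0$.

**Proposition 6.1.** *For every $m\ge1$, the functor $V\mapsto H^mM(V)$ has degree exactly $2m-1$.*

**Proof of Theorem B, given the proposition.** The decomposables in $H^mM$ form a functor of degree at most $2m-2$. So the degree $m$ part of $QH^*M$ has polynomial degree $2m-1$. By (L2) and (2.1), $QH^*M(V)=T_VQH^*Y$. Thus $V\mapsto T_VQH^*Y$ has infinite degree.

If $QH^*Y$ were generated over $\mathcal A$ in degrees at most $n$, the formula for $T_V\mathsf F(i)$ in (T1) would bound this degree by $n$. So $QH^*Y$ is not finitely generated. ∎

### Proof of Proposition 6.1

Let $U=\mathbb F$ and $y=x$ if $p$ is odd, and let $U=\mathbb F^2$ if $p=2$. In both cases $Y\to K(U,2)$ is the principal $K(\mathbb F,3)$-bundle classified by $xy$. Put
$$P(V)=\operatorname{Map}(BV,K(U,2))_0\simeq K(U,2)\times K(\operatorname{Hom}(V,U),1),$$
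$$G(V)=\operatorname{Map}(BV,K(\mathbb F,3))_0\simeq K(\mathbb F,3)\times K(H^1V,2)\times K(H^2V,1).$$

*Step 1: the spectral sequence.* Let $V=\mathbb F^I$, with dual basis $u_i\in H^1V$. The evaluation map $\mathrm{ev}\colon BV\times P(V)\to K(U,2)$ satisfies
$$\mathrm{ev}^*x=1\otimes x+\sum_iu_i\otimes a_i,\qquad\mathrm{ev}^*y=1\otimes y+\sum_iu_i\otimes b_i.$$
For odd $p$, the classes $a_i=b_i$ form a basis of $H^1P(V)$. For $p=2$, the $a_i$ and $b_i$ together form a basis.

The $k$-invariant induces a map
$$P(V)\to\operatorname{Map}(BV,K(\mathbb F,4))\simeq\prod_jK(H^{4-j}V,j).$$
Its coordinates are the Künneth components of $\mathrm{ev}^*(xy)$. Those with $j=0,1$ vanish, and the one with $j=2$ is $-\sum_{k,l}u_ku_l\otimes a_kb_l$.

Because the $j=1$ coordinate vanishes, $M(V)\to P(V)$ is a principal bundle with connected group $G(V)$. Its Serre spectral sequence
$$E_2^{s,t}=H^sP(V)\otimes H^tG(V)\Longrightarrow H^{s+t}M(V)$$
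is natural in $V$. The transgression on $H^1G(V)=H_2V$ is given by the $j=2$ coordinate. Up to a sign independent of $i$ and $j$,
$$d_2c_{ij}=a_ib_j-a_jb_i\qquad(i\ne j).\tag{6.1}$$
This is nonzero at every prime. For odd $p$ it equals $2a_ia_j$.

*Step 2: degrees on the $E_2$-page.* The algebra $H^*P(V)$ is generated by functors of polynomial degree at most $1$, lying in positive cohomological degrees. By Serre and Cartan, $H^*G(V)$ is generated by Steenrod operations applied to the slant products of $\mathrm{ev}^*\iota_3$ with $H_jV$, for $j\le2$. These generators form functors of polynomial degree at most $2$, again in positive cohomological degrees. Hence
$$\deg E_2^{s,t}\le s+2t.\tag{6.2}$$

If $|I|=2t$, only $t$-fold products of elements of $H^1G$ contribute to $\operatorname{cr}_IH^tG$. This space is therefore spanned by the monomials
$$c_\mu=\prod_{\{i,j\}\in\mu}c_{ij},\qquad\mu\text{ a perfect matching of }I,$$
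which are defined up to sign. They are linearly independent, being distinct square-free monomials in independent degree one classes of $K(H^2V,1)$.

*Step 3: the upper bound.* Let $|I|=2m>0$. Then
$$d_2c_\mu=\sum_{\{i,j\}\in\mu}\pm\,d_2(c_{ij})\otimes c_{\mu\setminus\{i,j\}}.$$
A perfect matching of $I$ is determined by all but one of its edges. By (6.1), $d_2$ is therefore injective on $\operatorname{cr}_IE_2^{0,m}$. The terms of total degree $m$ with $s\ge1$ have polynomial degree at most $2m-1$ by (6.2). Hence $\deg H^mM\le2m-1$.

*Step 4: the lower bound.* Put $t=m-1$ and let $|I|=2t+1$. We claim that any nonzero $z\in\operatorname{cr}_IE_2^{1,t}$ with $d_2z=0$ survives to a nonzero element of $E_\infty$. It cannot be a boundary, since $s=1$. For $r\ge3$, the target of $d_r$ has polynomial degree at most
$$(1+r)+2(t-r+1)=2t+3-r<|I|,$$
so its $I$-th cross-effect vanishes. This proves the claim.

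It remains to find such a $z$. The cycles below are modelled on top-dimensional cycles of matching and chessboard complexes [Bo, BLVZ]. Each is a sum of distinct monomials that use every index exactly once, so it is a nonzero element of $\operatorname{cr}_IE_2^{1,t}$.

For $p=2$, put
$$z=\sum_{i\in I}\ \sum_{\mu\text{ a perfect matching of }I\setminus\{i\}}a_i\,c_\mu.$$
Let $\nu$ be a matching that omits exactly three indices $i,j,k$. The coefficient of $c_\nu$ in $d_2z$ is
$$a_i(a_jb_k+a_kb_j)+a_j(a_ib_k+a_kb_i)+a_k(a_ib_j+a_jb_i)=0.$$

For odd $p$, take $I=\{0,\dots,t\}\sqcup\{1',\dots,t'\}$ and put
$$z=\sum_{\sigma\in\operatorname{Sym}\{0,\dots,t\}}a_{\sigma(0)}\,c_{\sigma(1),1'}\cdots c_{\sigma(t),t'}.$$
Then
$$d_2z=\pm2\sum_{l=1}^t(-1)^l\sum_\sigma a_{\sigma(0)}a_{\sigma(l)}a_{l'}\prod_{r\ne l}c_{\sigma(r),r'},$$
with the product taken in increasing order of $r\in\{1,\dots,t\}$. For fixed $l$, the terms of $\sigma$ and $\sigma\circ(0\ l)$ cancel, because the $a_i$ anticommute.

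So $\operatorname{cr}_IH^mM\ne0$ for $|I|=2m-1$. ∎

## 7. Connected covers: proof of Theorem C

We prove a more general statement.

**Theorem 7.1.** *Let $X\to P$ be a map of simply connected spaces with cohomology of finite type, and let $E$ be its homotopy fibre. If $H^*X$ is a finitely generated algebra and $H^*\Omega P$ is $\mathcal A$-f.g., then $H^*E$ is $\mathcal A$-f.g.*

**Proof of Theorem C, given Theorem 7.1.** Let $P$ be the $n$-th Postnikov section of $X$, so that $E=X\langle n\rangle$. The main theorem of [CCS1] states that if the fibre and base of an $H$-fibration have $\mathcal A$-f.g. cohomology, then so does the total space. Induction on the Postnikov tower, starting from the theorem of Serre and Cartan, shows that $H^*\Omega P$ is $\mathcal A$-f.g. So Theorem 7.1 applies. For a finite complex with finite fundamental group, pass to the universal cover. ∎

To prove Theorem 7.1, model $E\to X$ as a principal bundle under the Kan loop group $G$ of $P$. Put
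$$R=H^*X,\qquad H=H^*G,\qquad C=\operatorname{im}(H^*E\to H),\qquad D=H/\bar CH.$$
The algebra $H$ is a connected Hopf algebra. The action $E\times G\to E$ shows that its coproduct satisfies $\Delta C\subset C\otimes H$.

**Lemma 7.2.** *The algebra $D$ is finite-dimensional.*

*Proof.* Write $T=T_{\mathbb F}$, $\mathbb B=B\mathbb Z/p$ and $Z^{\mathbb B}=\operatorname{Map}(\mathbb B,Z)$. We will show that $D\to TD$ is an isomorphism.

*Approximation.* Let $X_k\to P_k$ be obtained from $X\to P$ by taking the $k$-th Postnikov section of the $k$-th stage of the Bousfield–Kan $\mathbb F$-tower. These spaces are simply connected. They have finitely many nonzero homotopy groups, all finite $p$-groups. Moreover $\operatorname{colim}H^*X_k=R$ and $\operatorname{colim}H^*P_k=H^*P$ [BK, I.6, III.6].

Let $G_k\to E_k\to X_k$ be the associated principal bundles. The Eilenberg–Moore spectral sequence gives $\operatorname{colim}H^*G_k=H$ and $\operatorname{colim}H^*E_k=H^*E$. We may apply (L2) to $G_k$, $E_k$ and $X_k$.

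Let $N_k=\operatorname{Map}_*(\mathbb B,G_k)$ and $\Lambda=\operatorname{colim}H^*N_k$. Multiplication identifies $G_k\times N_k$ with $G_k^{\mathbb B}$. Hence
$$TH=H\otimes\Lambda,$$
and the canonical map $H\to TH$ is $h\mapsto h\otimes1$.

*The base.* The module $QR$ is finite-dimensional. By (2.1) and (T3), the split injection $R\to(TR)_0$ is surjective on indecomposables, so it is an isomorphism. Therefore the inclusions of constant maps $X_k\to(X_k^{\mathbb B})_0$ induce an isomorphism on $\operatorname{colim}_kH^*$.

*The total space.* Let $\mathcal E_k$ be the union of the components of $E_k^{\mathbb B}$ that lie over $(X_k^{\mathbb B})_0$. The action $(e,\nu)\mapsto e\nu$ gives a pullback of fibrations
$$\begin{array}{ccc}E_k\times N_k&\longrightarrow&\mathcal E_k\\ \downarrow&&\downarrow\\ X_k&\longrightarrow&(X_k^{\mathbb B})_0.\end{array}$$

We claim that the top map also induces an isomorphism on $\operatorname{colim}_kH^*$. Compare the colimits of the two Serre spectral sequences. By cofinality, their $E_2$-terms can be computed by fixing the coefficient system $H^t(G_j^{\mathbb B})$, letting $k\to\infty$, and then letting $j\to\infty$. Each fixed system is a finite-dimensional representation of the finite $p$-group $\pi_1(X_j^{\mathbb B})_0$. It therefore has a finite filtration with trivial layers. The result for the base and the five lemma prove the claim.

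It follows that $TH^*E\to H^*E\otimes\Lambda$ is surjective. Restricting to the fibres over the base point, and using the exactness of $T$, we obtain
$$TC=C\otimes\Lambda\subset H\otimes\Lambda.$$
By (T1),
$$TD=TH\otimes_{TC}\mathbb F=(H\otimes\Lambda)\otimes_{C\otimes\Lambda}\mathbb F=D,$$
where the identification is by the canonical map.

By (T3), $D$ is locally finite. It is also $\mathcal A$-f.g., being a quotient of $H$. So finitely many elements of positive degree generate it as an algebra. Each of them is nilpotent: either it has odd degree and $p$ is odd, or all of its $p^n$-th powers lie in the finite module it generates. Hence $D$ is finite-dimensional. ∎

The ring $C$ need not be Noetherian, so the usual Evens argument does not apply to it. We use a freeness lemma in the style of Milnor–Moore [MM] instead.

A *Hopf module* is a nonnegatively graded $C$-module $M$ with a right $H$-comodule structure $\psi$ such that $\psi(cm)=\Delta(c)\psi(m)$.

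**Lemma 7.3.** *Every Hopf module is free over $C$.*

*Proof.* Lift a homogeneous basis of $\bar M=M/\bar CM$ to elements $m_i\in M$. These generate $M$ over $C$.

Let $\bar\psi\colon M\to\bar M\otimes H$ be the map induced by $\psi$. Since $\Delta c\in1\otimes c+\bar C\otimes H$, we have $\bar\psi(cm)=(1\otimes c)\bar\psi(m)$. Also $\bar\psi(m_i)$ equals $\bar m_i\otimes1$ plus terms of lower degree in the first factor.

Suppose that $\sum c_im_i=0$ is a nontrivial homogeneous relation. Let $d$ be the largest degree of an $m_i$ with $c_i\ne0$. Applying $\bar\psi$ and projecting to $\bar M^d\otimes H$ gives
$$\sum_{|m_i|=d}\pm\,\bar m_i\otimes c_i=0.$$
This contradicts the independence of the $\bar m_i$. ∎

**Lemma 7.4.** *The algebra $C$ is $\mathcal A$-f.g.*

*Proof.* Put $J=\bar CH$. By Lemma 7.3, $H$ is free over $C$. Hence $J\cong\bar C\otimes_CH$, and so $J/\bar HJ\cong QC$.

The kernel of $QC\to QH$ is thus contained in $\bar H^2/\bar HJ$, where $\bar H^2$ is the square of the augmentation ideal. Multiplication maps $\bar D\otimes\bar D$ onto this quotient. By Lemma 7.2, the kernel is finite-dimensional.

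The image of $QC\to QH$ is finitely generated by (T3). Hence $QC$ is finitely generated. ∎

**Proof of Theorem 7.1.** Consider the Serre spectral sequence of $G\to E\to X$, with $E_2=R\otimes H$. Let $Z_\infty\subset R\otimes H$ be the subalgebra of permanent cycles. It contains $R\otimes C$, and $E_\infty$ is a quotient of it.

The action $E\times G\to E$ is a map of fibrations over $X$. It induces a map of spectral sequences $E_r\to E_r\otimes H$, which is $1\otimes\Delta$ for $r=2$. Thus $Z_\infty$ is a Hopf submodule of $R\otimes H$.

By Lemma 7.3, the quotient $(R\otimes H)/Z_\infty$ is free over $C$. The inclusion of $Z_\infty$ therefore splits over $C$, and the $R$-linear map
$$Z_\infty/\bar CZ_\infty\longrightarrow R\otimes D$$
is injective. Since $R$ is Noetherian and $D$ is finite-dimensional, the source is a finitely generated $R$-module. By the graded Nakayama lemma, $Z_\infty$ is a finitely generated $R\otimes C$-module. Hence so is $E_\infty$.

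By Lemma 7.4, we can choose an $\mathcal A$-f.g. subalgebra $L\subset H^*E$ that

- contains the image of $R$,
- maps onto $C=E_\infty^{0,*}$, and
- contains representatives of a finite set of $R\otimes C$-module generators of $E_\infty$.

The associated graded algebra of $L$ for the Serre filtration is then all of $E_\infty$. The filtration is finite in each degree, so $L=H^*E$. ∎
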